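# A short proof of the Hamiltonian integrability of the Kontsevich system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arthamonov introduced a bracket on the group algebra of the free group on two generators. His theorem says that it is a Loday bracket, that the Kontsevich system is Hamiltonian for it, and that the system belongs to an infinite family of commuting flows. We give a short, self-contained proof on the whole group algebra. Skew-symmetry and the Jacobi identity both follow from one elementary identity, applied first to the cyclic gradient of a Hamiltonian and then to a derivative of that gradient.

## 1. The theorem and earlier proofs

Let $A=\mathbb C\langle u^{\pm1},v^{\pm1}\rangle$. Write $x\equiv y$ if $x-y$ lies in the linear span $[A,A]$ of all commutators. Arthamonov [A1] defines a bilinear map $A\times A\to A\otimes A$ by

$$
\{\!\{u,v\}\!\}=-vu\otimes1,\qquad \{\!\{v,u\}\!\}=uv\otimes1,\qquad \{\!\{u,u\}\!\}=\{\!\{v,v\}\!\}=0
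$$

and the Leibniz rules

$$
\begin{aligned}
\{\!\{a,xy\}\!\}&=\{\!\{a,x\}\!\}(1\otimes y)+(x\otimes1)\{\!\{a,y\}\!\},\\
\{\!\{ab,x\}\!\}&=\{\!\{a,x\}\!\}(b\otimes1)+(1\otimes a)\{\!\{b,x\}\!\}.
\end{aligned}
$$

Multiplying the two tensor factors of $\{\!\{a,b\}\!\}$ gives an element $\{a,b\}\in A$. Put

$$
X_a=\{a,\cdot\,\},\qquad h=u+v+u^{-1}+v^{-1}+u^{-1}v^{-1},\qquad c=uvu^{-1}v^{-1}.
$$

**Theorem** (Arthamonov). *The following hold for all $a,b,x\in A$.*

1. *$X_a$ is a derivation of $A$ and depends only on the class of $a$ in $A/[A,A]$.*
2. *$\{a,b\}\equiv-\{b,a\}$.*
3. *$\{a,\{b,x\}\}-\{b,\{a,x\}\}=\{\{a,b\},x\}$, as an equality in $A$.*
4. *$\{a,c\}=0$.*
5. *$X_h$ is the Kontsevich system*
$$\dot u=uv-uv^{-1}-v^{-1},\qquad \dot v=-vu+vu^{-1}+u^{-1},$$
*and $\dot h=[h,v+u^{-1}]$.*
6. *For all $N,M\ge1$ we have $\{h^N,h^M\}\equiv0$ and $[X_{h^N},X_{h^M}]=0$. The derivations $X_{h^N}$ are linearly independent, and so are the classes of the $h^N$ in $A/[A,A]$.*

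The main difficulty lies in (2) and (3), because the double bracket is neither skew-symmetric nor Poisson in the sense of Van den Bergh [VdB].

### Earlier proofs

I know of three approaches.

* **Word combinatorics.** The proof in [A1] shows that the coefficient of each word vanishes, by summing weights along paths in a graph of letter patterns. In the October 2014 version, (3) is proved in detail for $\mathbb C\langle u,v\rangle$, and (2) uses a graph with 792 edges that is not displayed.

* **Mixed double Poisson algebras.** Building on Goncharov and Gubarev [GG], Fairon [F] proves a general criterion for (2) and (3). It covers this bracket, which is a restriction of one of the examples conjectured in [A2]. The proof of the criterion expands the terms of (3) into fourteen sums over positions of letters. One must also check an identity for the double Jacobiator on triples of generators, and then extend the result to inverses.

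* **Quasi-Poisson geometry.** The system is also Hamiltonian for a double quasi-Poisson bracket; see [A3, CW, AF]. This route uses Van den Bergh's theory of triple brackets. It also needs the quasi-Poisson identity in $A^{\otimes3}$, obtained by computation, by fusion [VdB], or from the topology of surfaces [MT].

The last two approaches apply to many other brackets. This note concerns only the theorem above.

### What is new

The contribution is the proof of (2) and (3) in Section 3. It uses no graphs, sums over positions, triple brackets or case distinctions, and inverse letters need no separate argument. It also gives a closed formula, (9), for the cyclic derivative of a bracket.

The only tool is the cyclic derivative [RSS], whose use in Hamiltonian calculations is standard [K, MS]. Everything needed about it is proved in Section 2. Section 4 derives (5) and (6). The three-term formula (12) there is a form of Arthamonov's formula for $\{\!\{h,h\}\!\}$, and the Lax equation in (5) is due to Wolf and Efimovskaya [WE]. No result from the literature is assumed.

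## 2. Cyclic derivatives

Since $u,v$ generate a free group, a derivation of $A$ may be prescribed arbitrarily on $u,v$, and these two values determine it. Every derivation preserves $[A,A]$, so congruences may be differentiated. We also have a cancellation rule:

$$
\text{if } yz\equiv0 \text{ for all } z\in A,\text{ then } y=0. \tag{1}
$$

Indeed, the coefficient of $1$ vanishes on $[A,A]$, and the coefficient of $1$ in $yg^{-1}$ is the coefficient of the group element $g$ in $y$.

For a word $a$ in $u^{\pm1},v^{\pm1}$, put

$$
a_u=\sum_{a=s\,u\,t}ts\;-\sum_{a=s\,u^{-1}t}u^{-1}ts\,u^{-1},
$$

where the sums run over the occurrences of $u$ and $u^{-1}$. Define $a_v$ in the same way, and extend linearly. The Leibniz rule and cyclic rotation give the chain rule

$$
Da\equiv a_u\,Du+a_v\,Dv\qquad\text{for every derivation } D. \tag{2}
$$

By the cancellation rule, this characterizes $a_u$ and $a_v$. In particular they are well defined and depend only on the class of $a$ modulo $[A,A]$.

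The chain rule has two standard consequences. For $a\in A$ and derivations $D,E$,

$$
[a_u,u]+[a_v,v]=0, \tag{3}
$$

$$
D(a_u)\,Eu+D(a_v)\,Ev\equiv E(a_u)\,Du+E(a_v)\,Dv. \tag{4}
$$

For the first, take $D=[\,\cdot\,,z]$ in (2). This gives $0\equiv([a_u,u]+[a_v,v])z$, and we cancel $z$. For the second, apply $D$ to the chain rule for $E$, and apply $E$ to the chain rule for $D$. Subtract, and compare with the chain rule for $[D,E]$.

**Proof of part 1.** The first Leibniz rule says that $X_a$ is a derivation. By the second, an occurrence $a=s\,v\,t$ contributes $uvt\otimes s$ to $\{\!\{a,u\}\!\}$. An occurrence $a=s\,v^{-1}t$ contributes $-uv\,v^{-1}t\otimes sv^{-1}$, and the letters $u^{\pm1}$ contribute nothing. Multiplying the factors, and treating $\{\!\{a,v\}\!\}$ in the same way, we get

$$
X_au=uv\,a_v,\qquad X_av=-vu\,a_u. \tag{5}
$$

These values depend only on the class of $a$. ∎

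From now on we use only (5), and not the double bracket.

## 3. Skew-symmetry, the Jacobi identity and the Casimir

Equation (3) says that the following two expressions are equal:

$$
m_a:=a_vv-ua_u=va_v-a_uu.
$$

By (5), the first expression gives the first formula below, and the second expression gives the second:

$$
X_a(uv)=uv\,m_a,\qquad X_a(vu)=vu\,m_a. \tag{6}
$$

**Proof of part 4.** Since $c=(uv)(vu)^{-1}$, we have $X_ac=uv\,(m_a-m_a)(vu)^{-1}=0$. ∎

**Lemma.** *For all $b,p,q\in A$,*

$$
b_u\,uv\,q-b_v\,vu\,p\;\equiv\;-\,p\,X_bu-q\,X_bv+\bigl([p,u]+[q,v]\bigr)m_b. \tag{7}
$$

*Proof.* Using both expressions for $m_b$,

$$
\begin{aligned}
{}[u,m_b]&=u(vb_v-b_uu)-(b_vv-ub_u)u=X_bu-b_v\,vu,\\
[v,m_b]&=v(b_vv-ub_u)-(vb_v-b_uu)v=X_bv+b_u\,uv.
\end{aligned}
$$

Multiply these on the left by $p$ and $q$ respectively, add, and rotate cyclically, using $p[u,m_b]\equiv[p,u]m_b$ and $q[v,m_b]\equiv[q,v]m_b$. ∎

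**Proof of part 2.** By (2) and (5),

$$
\{a,b\}\equiv b_u\,uv\,a_v-b_v\,vu\,a_u. \tag{8}
$$

Apply the lemma with $p=a_u$ and $q=a_v$. The last term of (7) vanishes by (3). What remains is $-a_uX_bu-a_vX_bv\equiv-\{b,a\}$. ∎

**Proof of part 3.** Fix $z\in A$, and let $Z$ be the derivation with $Zu=0$ and $Zv=z$. Apply $Z$ to (8). By (2), the left side becomes congruent to $\{a,b\}_v\,z$. On the right, $Z$ acts on the first, middle or last factor of each product.

*First factors.* By (4), these contribute

$$
Z(b_u)\,X_au+Z(b_v)\,X_av\equiv X_a(b_v)\,z.
$$

*Middle factors.* These contribute

$$
b_u\,uz\,a_v-b_v\,zu\,a_u\equiv(a_vb_uu-ua_ub_v)\,z.
$$

*Last factors.* These contribute the left side of (7) with $p=Z(a_u)$ and $q=Z(a_v)$. Applying $Z$ to (3) gives $[p,u]+[q,v]=[z,a_v]$. So by (7) and (4), the contribution is congruent to

$$
-X_b(a_v)\,z+[z,a_v]\,m_b\equiv\bigl(-X_b(a_v)+a_vm_b-m_ba_v\bigr)z.
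$$

Add the three contributions and cancel $z$ by (1). Since

$$
a_v(b_uu+m_b)-ua_ub_v=(a_vv-ua_u)\,b_v=m_ab_v,
$$

we obtain the following equality in $A$:

$$
\{a,b\}_v=\bigl(X_a(b_v)+m_ab_v\bigr)-\bigl(X_b(a_v)+m_ba_v\bigr). \tag{9}
$$

On the other hand, (5) and (6) give

$$
X_aX_bu=X_a(uv\,b_v)=uv\,\bigl(X_a(b_v)+m_ab_v\bigr).
$$

So multiplying (9) on the left by $uv$ yields $X_{\{a,b\}}u=[X_a,X_b]u$. This is the Jacobi identity for $x=u$.

Let $\sigma$ be the automorphism of $A$ that exchanges $u$ and $v$. By (5), $\sigma X_a\sigma=-X_{\sigma a}$, that is, $\sigma\{a,b\}=-\{\sigma a,\sigma b\}$. Hence $\sigma$ turns the Jacobi identity for $(\sigma a,\sigma b,u)$ into the one for $(a,b,v)$. The derivations $X_{\{a,b\}}$ and $[X_a,X_b]$ therefore agree on both generators, so they are equal. ∎

Sections 2 and 3 involve no division by scalars, so parts 1–4 hold over any commutative ring.

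## 4. The commuting flows

Put $\alpha=1+u^{-1}$, $\beta=1+v^{-1}$ and $w=u^{-1}v^{-1}$. Then $h+1=u+v+\alpha\beta$, so every derivation $D$ satisfies

$$
Dh=Du+Dv-u^{-1}(Du)\,u^{-1}\beta-\alpha v^{-1}(Dv)\,v^{-1}. \tag{10}
$$

For $k\ge0$ let $H_k=h^{k+1}/(k+1)$ and $D_k=X_{H_k}$, and write $f=h^k$. From $DH_k\equiv f\,Dh$ and (10) we read off

$$
(H_k)_u=f-u^{-1}\beta fu^{-1},\qquad (H_k)_v=f-v^{-1}f\alpha v^{-1}.
$$

Therefore, by (5),

$$
D_ku=u\,(vf-f\alpha v^{-1}),\qquad D_kv=-v\,(uf-\beta fu^{-1}). \tag{11}
$$

Substitute (11) into (10), and use $\alpha v^{-1}=v^{-1}+w$ and $u^{-1}\beta=u^{-1}+w$:

$$
\begin{aligned}
D_kh={}&uvf-uf(v^{-1}+w)-vuf+(v+1)fu^{-1}\\
&-vf(u^{-1}+w)+f(v^{-1}+w)(u^{-1}+w)+(u+1)fv^{-1}-\alpha\beta fw.
\end{aligned}
$$

The terms $ufv^{-1}$ cancel, as do the terms $vfu^{-1}$. With $r=u^{-1}+v^{-1}+(v^{-1}+w)(u^{-1}+w)$, this leaves

$$
D_kh=[u,v]f+fr-(h+1)fw. \tag{12}
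$$

Since $f$ commutes with $h$, we conclude that

$$
D_kh=e\,h^k+h^kd,\qquad\text{where } e=[u,v],\quad d=r-(h+1)w. \tag{13}
$$

Neither $e$ nor $d$ depends on $k$.

**Proof of part 5.** For $k=0$, equations (11) are the Kontsevich system. By (13),

$$
\dot h=e+d=[u,v]+[v^{-1},u^{-1}]+[w,v]+[w,u^{-1}]=[h,v+u^{-1}].\qquad∎
$$

**Proof of part 6.** By (13),

$$
\{H_k,H_l\}\equiv h^l\,D_kh\equiv h^{k+l}(e+d).
$$

The right side is symmetric in $k$ and $l$. By part 2, the left side is skew-symmetric modulo $[A,A]$. Hence $\{H_k,H_l\}\equiv0$. Parts 3 and 1 then give

$$
[D_k,D_l]=X_{\{H_k,H_l\}}=0.
$$

Grade $A$ by $\deg u=\deg v=1$. By (11), the top homogeneous component of $D_ku$ is $uv(u+v)^k\neq0$, of degree $k+2$. So the $D_k$ are linearly independent. By part 1, so are the classes of the $H_k$. ∎

This completes the proof of the theorem.

**Remark on the statement.** Parts 1–3 are Proposition 2 of the October 2014 version of [A1], with the sign in part 2 as it is proved in the appendix there. Parts 4–6 contain its statements numbered 3–7.

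Corollary 8 of that version makes the further claim that every element of the subalgebra generated by $h$ and $c^{\pm1}$ is conserved modulo $[A,A]$. We omit this claim because it fails for $hc$. The degree 2 component of $X_h(hc)=\dot h\,c$ is $uvc-vuc$. Here $vuc$ is conjugate to $uv$, while $uvc$ is cyclically reduced of length 6. Conjugacy classes form a basis of $A/[A,A]$, so $X_h(hc)\not\equiv0$.
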